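\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\zcl}{zcl}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short computation of the higher topological complexity of configuration spaces of orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Gonz\'alez--Guti\'errez formula for the higher topological complexity of ordered configuration spaces of closed orientable surfaces. An open cover built from maps to the circle replaces both Totaro's spectral sequence and the study of its quotient algebras.
\end{abstract}

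\tableofcontents

\section{Introduction}

For a space $X$, let
\[
\Conf(X,n)=\{(x_1,\dots,x_n)\in X^n : x_i\neq x_j \text{ for } i\neq j\}
\]
be the space of collision-free positions of $n$ labelled particles in $X$. We are concerned with motion planning in this space when $X$ is $\Sigma_g$, the closed orientable surface of genus $g$.

Let $Y$ be path-connected and let $s\geq2$. Evaluating a path $[0,1]\to Y$ at $s$ equally spaced times, endpoints included, defines a fibration $Y^{[0,1]}\to Y^s$. The \emph{$s$-th topological complexity} $\TC_s(Y)$ is the least $r$ such that $Y^s$ is covered by $r+1$ open sets on which this fibration has sections. This homotopy invariant is due to Farber~\cite{Fa} for $s=2$ and to Rudyak~\cite{Ru} in general. We call the $s$ factors of $Y^s$ the \emph{stages} of the motion.

The following theorem is due to Gonz\'alez and Guti\'errez~\cite{GG}. The formula for $s=2$ goes back to Cohen and Farber~\cite{CF}.

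\begin{theorem}\label{main}
For all $s\geq2$ and $n\geq1$,
\[
\TC_s(\Conf(\Sigma_g,n))=
\begin{cases}
s, & g=0,\ n\leq2;\\
sn-3, & g=0,\ n\geq3;\\
s(n+1)-2, & g=1;\\
s(n+1), & g\geq2.
\end{cases}
\]
\end{theorem}

The difficult part is the lower bound in positive genus, where one must show that a certain class on a cartesian power of $\Sigma_g$ survives when the collisions are removed. Earlier proofs determine the kernel of the restriction map by a theorem of Totaro~\cite{To}, and then compute modulo that kernel. We only exhibit one class that annihilates the kernel. It comes from the observation that particles with different images under a map $\Sigma_g\to S^1$ cannot collide. The argument occupies Section~\ref{sec:cover} and is the same for every $s$, every $n$ and every $g\geq1$.

We prove all cases of Theorem~\ref{main}, including $n=1$. Besides textbook algebraic topology, we use only the Fadell--Neuwirth bundles and the general estimates for $\TC_s$ stated in Propositions~\ref{upper} and~\ref{lower}. Section~\ref{sec:earlier} compares the proof with its predecessors.

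\section{Upper bounds}\label{sec:upper}

This section follows~\cite{CF,GG}. Write $\hdim Y$ for the least dimension of a CW complex homotopy equivalent to $Y$.

\begin{proposition}[{\cite[Theorems~3.9 and~3.5, Proposition~3.11]{BGRT}}]\label{upper}
Let $Y$ and $Y'$ be connected manifolds and let $G$ be a connected Lie group.
\begin{enumerate}
\item[(a)] If $Y$ is $q$-connected, $q\geq0$, then $\TC_s(Y)\leq s\hdim(Y)/(q+1)$.
\item[(b)] $\TC_s(G)=\cat(G^{s-1})$, and hence $\TC_s(G)\leq(s-1)\dim G$.
\item[(c)] $\TC_s(Y\times Y')\leq\TC_s(Y)+\TC_s(Y')$.
\end{enumerate}
\end{proposition}

For a connected surface $S$ without boundary, projection to the first particle is a fibre bundle $\Conf(S,m)\to S$ with fibre $\Conf(S-\{\mathrm{pt}\},m-1)$, by~\cite{FN}. The homotopy dimension of the total space is at most the sum of those of the base and the fibre $\Phi$. Indeed, after pulling back to a CW model of the base, each $j$-cell contributes a copy of $D^j\times\Phi$ attached along $S^{j-1}\times\Phi$. A punctured surface has the homotopy type of a graph, so induction on the number of particles gives
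\begin{equation}\label{dim}
\hdim\Conf(S-A,m)\leq m,\qquad \hdim\Conf(S,n)\leq n+1
\end{equation}
for every closed connected surface $S$ and every non-empty finite set $A\subset S$.

\medskip\noindent\textbf{Genus 0.}
For $n\leq2$ the bundle $\Conf(S^2,n)\to S^2$ has contractible fibre. Thus $\Conf(S^2,n)\simeq S^2$, and (a) with $q=1$ gives the bound $s$. For $n\geq3$, the M\"obius group $\mathrm{PSL}_2(\mathbb C)\simeq\SO(3)$ acts simply transitively on triples of distinct points. Moving the first three particles to $0,1,\infty$ yields
\begin{equation}\label{sphere}
\Conf(S^2,n)\simeq\SO(3)\times\Conf(\mathbb C-\{0,1\},n-3).
\end{equation}
Proposition~\ref{upper} and~\eqref{dim} give the bound $3(s-1)+s(n-3)=sn-3$.

\medskip\noindent\textbf{Genus 1.}
Translating the first particle to the identity of the group $T=\Sigma_1$ yields $\Conf(T,n)\cong T\times\Conf(T-\{1\},n-1)$. In the same way we get the bound $2(s-1)+s(n-1)=s(n+1)-2$.

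\medskip\noindent\textbf{Genus at least 2.}
Here (a) and~\eqref{dim} give the bound $s(n+1)$.

\section{Zero divisors}\label{sec:zd}

Cohomology is taken with coefficients in a field $\mathbb F$. A \emph{zero divisor} for $Y$ is a homogeneous class in $H^*(Y^s)$ that vanishes on the diagonal $Y\subset Y^s$. Let $\zcl_s(Y)$ be the largest number of factors in a non-zero product of zero divisors.

\begin{proposition}[{\cite[Proposition~3.4]{Ru}}]\label{lower}
For path-connected $Y$ and any field $\mathbb F$, we have $\TC_s(Y)\geq\zcl_s(Y)$.
\end{proposition}

For $u\in H^*(Y)$, let $u^{(k)}\in H^*(Y^s)$ be the pullback of $u$ from the $k$-th stage. All the zero divisors we need have the form
\[
\bar u^{(k)}=u^{(k)}-u^{(1)},\qquad 2\leq k\leq s.
\]
For a closed surface we write $\omega$ for a generator of $H^2$, and we put $\Omega=\omega^{(1)}\cdots\omega^{(s)}\neq0$.

\begin{proof}[Proof of Theorem~\ref{main} for $g=0$]
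If $n\leq2$, we work on $S^2$ with $\mathbb F=\mathbb Q$. Since $(\bar\omega^{(2)})^2=-2\omega^{(1)}\omega^{(2)}$, we have
\[
(\bar\omega^{(2)})^2\,\bar\omega^{(3)}\cdots\bar\omega^{(s)}=-2\Omega\neq0,
\]
a product of $s$ zero divisors.

If $n\geq3$, take $\mathbb F=\mathbb Z_2$, put $m=n-3$, and let $W$ be the right-hand side of~\eqref{sphere}. Let $t\in H^1(W)$ come from the generator of $H^1(\SO(3))=H^1(\mathbb{RP}^3)$. For $1\leq j\leq m$, let $\alpha_j,\beta_j\in H^1(W)$ be the winding numbers of the $j$-th point around $0$ and $1$, respectively. The space $\Conf(\mathbb C-\{0,1\},m)$ contains the tori
\[
T_p=\{(y_1,\dots,y_m) : |y_j-p|=j/(m+1)\text{ for all }j\},\qquad p=0,1.
\]
On $T_0$ the $\alpha_j$ are the standard generators and the $\beta_j$ vanish. On $T_1$ the roles are exchanged. So on the closed manifold
\[
(\{1\}\times T_1)\times(\SO(3)\times T_0)^{s-1}\subset W^s
\]
the zero divisors $\bar\beta_j^{(2)}$, $\bar\alpha_j^{(k)}$, $\bar t^{(k)}$ restrict to $\beta_j^{(1)}$, $\alpha_j^{(k)}$, $t^{(k)}$. Hence
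\[
\bar\beta_1^{(2)}\cdots\bar\beta_m^{(2)}\;\prod_{k=2}^s(\bar t^{(k)})^3\,\bar\alpha_1^{(k)}\cdots\bar\alpha_m^{(k)}
\]
restricts to the non-zero top class of that manifold. This product has $m+(s-1)(m+3)=sn-3$ factors.

In both cases Proposition~\ref{lower} matches the bound of Section~\ref{sec:upper}.
\end{proof}

In positive genus, the next result reduces the problem to a single particle. It is proved in Section~\ref{sec:cover}.

\begin{theorem}\label{key}
Let $X$ be a connected finite CW complex. Suppose that $a,b\in H^1(X;\mathbb F)$ are images of integral classes and that $ab\neq0$. Then, for all $n\geq1$,
\[
\zcl_s(\Conf(X,n))\geq\zcl_s(X)+s(n-1).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} for $g\geq1$]
Take $\mathbb F=\mathbb Q$, and let $a,b\in H^1(\Sigma_g)$ be the integral classes of one handle, so that $ab=\omega$. We have
\begin{equation}\label{handle}
\bar a^{(k)}\bar b^{(k)}=\omega^{(1)}+\omega^{(k)}-a^{(1)}b^{(k)}-a^{(k)}b^{(1)},
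\end{equation}
and so $\omega^{(1)}\bar a^{(k)}\bar b^{(k)}=\omega^{(1)}\omega^{(k)}$. Therefore $w=\prod_{k=2}^s\bar a^{(k)}\bar b^{(k)}$ satisfies $\omega^{(1)}w=\Omega\neq0$, which shows that $\zcl_s(\Sigma_g)\geq2s-2$.

If $g\geq2$, a second handle provides classes $c,d$ with $cd=\omega$ and $ac=ad=bc=bd=0$. Multiplying~\eqref{handle} by its analogue for $c,d$ gives $\bar c^{(2)}\bar d^{(2)}\bar a^{(2)}\bar b^{(2)}=2\omega^{(1)}\omega^{(2)}$. Thus $\bar c^{(2)}\bar d^{(2)}w=2\Omega\neq0$, and $\zcl_s(\Sigma_g)\geq2s$.

By Theorem~\ref{key} and Proposition~\ref{lower}, $\TC_s(\Conf(\Sigma_g,n))$ is at least $2s-2+s(n-1)=s(n+1)-2$ for $g=1$, and at least $2s+s(n-1)=s(n+1)$ for $g\geq2$. These are the bounds of Section~\ref{sec:upper}.
\end{proof}

\section{Proof of Theorem~\ref{key}}\label{sec:cover}

Let $C=\Conf(X,n)$ and $Z=(X^n)^s$, so that $C^s$ is open in $Z$. A point of $Z$ is an array $x=(x_{ik})$, where $x_{ik}$ is the position of particle $i$ at stage $k$. Grouping the coordinates by particle gives
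\[
Z=(X^s)^n,\qquad H^*(Z)=H^*(X^s)^{\otimes n}.
\]
For $r\in H^*(X^s)$, let $r_i\in H^*(Z)$ be its pullback along the projection $Z\to X^s$ that records particle $i$. This projection sends the diagonal of $C^s$ into the diagonal of $X^s$. So if $r$ is a zero divisor for $X$, then $r_i$ restricts on $C^s$ to a zero divisor for $C$.

We shall detect classes on $C^s$ by multiplying with
\[
Q=\prod_{i=2}^n\bigl(a_i^{(1)}-a_1^{(1)}\bigr)\bigl(b_i^{(2)}-b_1^{(2)}\bigr)\cdots\bigl(b_i^{(s)}-b_1^{(s)}\bigr)\in H^*(Z).
\]

\begin{lemma}\label{cover}
If $P\in H^*(Z)$ vanishes on $C^s$, then $PQ=0$.
\end{lemma}

\begin{proof}
Let $\theta$ be the standard generator of $H^1(S^1)$, where $S^1\subset\mathbb C$. As $a$ and $b$ come from integral classes, there are maps $f_1,\dots,f_s\colon X\to S^1$ with $f_1^*\theta=a$ and $f_k^*\theta=b$ for $k\geq2$. The factors of $Q$ are the pullbacks of $\theta$ under the maps
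\[
\varphi_{ik}\colon Z\to S^1,\qquad \varphi_{ik}(x)=f_k(x_{ik})/f_k(x_{1k})\qquad(2\leq i\leq n,\ 1\leq k\leq s).
\]
Fix distinct points $\zeta_2,\dots,\zeta_n\in S^1-\{1\}$, and put $U_{ik}=\varphi_{ik}^{-1}(S^1-\{\zeta_i\})$. Since $S^1-\{\zeta_i\}$ is contractible, $\varphi_{ik}^*\theta$ vanishes on $U_{ik}$.

Suppose that $x$ lies in none of the $U_{ik}$. Then, at each stage $k$, the map $f_k$ sends the $n$ particles to the distinct points
\[
f_k(x_{1k}),\quad \zeta_2f_k(x_{1k}),\quad\dots,\quad\zeta_nf_k(x_{1k}).
\]
Hence $x\in C^s$. In other words, $C^s$ and the $U_{ik}$ form an open cover of $Z$. Now $P$ lifts to $H^*(Z,C^s)$ and $\varphi_{ik}^*\theta$ lifts to $H^*(Z,U_{ik})$. So their product $PQ$ lifts to $H^*(Z,Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Let $w\in H^*(X^s)$ be a non-zero product of $\zcl_s(X)$ zero divisors, and put
\[
z=\bar b^{(2)}\,\bar a^{(2)}\cdots\bar a^{(s)},\qquad v=a^{(1)}\,b^{(2)}\cdots b^{(s)}.
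\]
The classes $a$ and $b$ are pulled back from a circle, so $a^2=b^2=0$. Thus $a^{(1)}\bar a^{(k)}=a^{(1)}a^{(k)}$ and $\bar b^{(2)}b^{(2)}=-b^{(1)}b^{(2)}$, and consequently
\[
zv=\pm(ab)^{(1)}\cdots(ab)^{(s)}\neq0.
\]
Consider
\[
P=w_1z_2\cdots z_n=w\otimes z\otimes\cdots\otimes z\in H^*(Z).
\]
Its restriction to $C^s$ is a product of $\zcl_s(X)+s(n-1)$ zero divisors for $C$. By Lemma~\ref{cover}, this restriction is non-zero provided that $PQ\neq0$.

Grade $H^*(X^s)^{\otimes n}$ by the degree in the first tensor factor. In this grading $P$ is homogeneous, and the degree zero part of $Q$ is $1\otimes v\otimes\cdots\otimes v$. The part of $PQ$ in degree $\deg w$ is therefore
\[
\pm\,w\otimes zv\otimes\cdots\otimes zv\neq0.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Comparison with earlier proofs}\label{sec:earlier}

Cohen and Farber~\cite{CF} treated $s=2$ in positive genus by means of Totaro's theorem, which identifies the rational kernel of $H^*(\Sigma_g^n)\to H^*(\Conf(\Sigma_g,n))$ with the ideal generated by the diagonal classes. Gonz\'alez and Guti\'errez pointed out a gap in that argument for $g\geq2$ \cite[Section~6]{GG}. Their own proof, valid for all $s$, passes to further quotient algebras and analyses them through explicit bases and multiplication tables \cite[Sections~4 and~5]{GG}. Cohen later gave another argument for $s=2$, which combines Totaro's theorem with a Gr\"obner basis computation \cite[Section~4]{Co}. Lemma~\ref{cover} replaces Totaro's theorem and all of this algebra. Every product in Section~\ref{sec:cover} is computed in the cohomology of a cartesian power of $X$.

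Several of our ingredients are borrowed. The differences $a_i-a_1$ and $b_i-b_1$ appear as generators in~\cite{CF,GG}, and our zero divisors follow the pattern of~\cite[Section~3]{GG}. The values of $\zcl_s(\Sigma_g)$ are known; see the references in~\cite[Section~1]{GG}. The last step of Lemma~\ref{cover} is the classical relative cup product argument from Lusternik--Schnirelmann theory. In genus zero, \cite{GG} quotes the computation of Gonz\'alez and Grant~\cite{GoGr} for the punctured plane. We have used instead the standard method of evaluating on a pair of tori, for which see Knudsen~\cite[Proposition~2.2]{Kn}. Our contribution is the open cover in Lemma~\ref{cover} and the resulting Theorem~\ref{key}, of which we know no earlier appearance.

Finally, the proof uses no complex structure, and so it also applies to a closed non-orientable surface $N$ of genus at least $3$. Take $\mathbb F=\mathbb Z_2$. Collapsing $N$ onto a torus summand provides classes $a,b$ as in Theorem~\ref{key}. There is also a class $t$ with $t^2=\omega$, and for $s\geq3$ it satisfies
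\[
(\bar t^{(2)})^3(\bar t^{(3)})^3(\bar t^{(4)})^2\cdots(\bar t^{(s)})^2=\Omega,
\]
so that $\zcl_s(N)\geq2s$. Theorem~\ref{key}, Propositions~\ref{upper} and~\ref{lower}, and~\eqref{dim} then give $\TC_s(\Conf(N,n))=s(n+1)$ for all $s\geq3$ and $n\geq1$.

\end{document}
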